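\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\HP}{HP}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainresult}{Main result}
\theoremstyle{definition}
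\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Infinite free resolutions under small perturbations]{Infinite free resolutions\\ under small perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of a Noetherian local ring $(R,\m)$ and let $r$ be the regularity of the associated graded ring of $R/I$. We prove that if $N\ge r+2$ and $J\equiv I\bmod\m^N$ has the same Hilbert polynomial as $I$, then the entire minimal free resolutions of $R/I$ and $R/J$ agree modulo $\m^{N-r}$. Both bounds are optimal. In particular all Betti numbers agree, which answers a question of Duarte. The result holds for modules and has a version for perturbations by powers of any ideal. When $R/I$ is formally unmixed and $N$ is large, it suffices that dimension and multiplicity be preserved.
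\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with how much of a minimal free resolution over a Noetherian local ring $(R,\m)$ survives a small perturbation of the module being resolved. The basic case is that of two ideals with $I\equiv J\bmod\m^N$, that is, $I+\m^N=J+\m^N$. Over a singular ring the resolution of $R/I$ is usually infinite, and the difficulty is to control all of it with one value of $N$.

Eisenbud \cite{E} studied the homology of a complex whose maps are perturbed. Srinivas and Trivedi \cite{ST}, and later Ma, Quy and Smirnov \cite{MQS}, found conditions under which a perturbation keeps the Hilbert function; by \cite{MQS} this happens when one perturbs a filter-regular sequence. Quy and N.~V.~Trung \cite{QT} extended this to perturbations by powers of an arbitrary ideal $\fa$.

For resolutions, the starting point is a theorem of Duarte \cite[Theorem 3.6 and Corollary 3.7]{D}. Given $I$ and $p$, he finds $N$ such that, if $J\equiv I\bmod\m^N$ has the same Hilbert function as $I$, then the first $p$ steps of the resolution of $R/J$ are a perturbation of those for $R/I$. His $N$ grows with $p$, and he asks whether a single $N$ preserves all Betti numbers \cite[Question 3.9]{D}. V.~D.~Trung \cite{T} proved this, and its analogue for Bass numbers, for perturbations of an $\fa$-filter-regular sequence; Tan \cite{Tan} refined the bound in that case. Their methods do not compare the differentials, and \cite{T} ends by asking whether in that setting the whole resolution is perturbed $\fa$-adically. We know of no earlier answer to Duarte's question for general ideals. We prove the following.

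\begin{mainresult}
Let $I$ be a proper ideal of a Noetherian local ring $(R,\m)$, let $(F,d)$ be the minimal free resolution of $R/I$, and let $r$ be the Castelnuovo--Mumford regularity of $\gr_\m(R/I)$. Let $N\ge r+2$, and let $J\equiv I\bmod\m^N$ be an ideal such that $R/I$ and $R/J$ have the same Hilbert polynomial. Then $R/J$ has a minimal free resolution $(F,d+\delta)$ with
\[
\delta_i(F_i)\subseteq\m^{N-r}F_{i-1}\qquad\text{for all } i\ge1.
\]
All Betti numbers and all Bass numbers of the $R$-modules $R/I$ and $R/J$ coincide. For every $r\ge1$, neither $r+2$ nor $N-r$ can be improved.
\end{mainresult}

We prove this for all finitely generated modules (Theorem \ref{main} and Corollary \ref{numbers}), and add three complements. For a larger explicit $N$, the initial modules of all syzygies are preserved (Theorem \ref{initial}), so every conclusion of Duarte's theorem holds with $p=\infty$. The ideal $\m$ may be replaced by any proper ideal $\fa$, at the price of a different constant, and the hypothesis on Hilbert polynomials is necessary as well as sufficient (Theorem \ref{adic}); this answers the question of V.~D.~Trung (Corollary \ref{filter}). Finally, for formally unmixed modules and $N\gg0$, that hypothesis follows from the equality of dimensions and multiplicities (Corollary \ref{unmixed}).

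Duarte builds the new differentials one at a time and loses an Artin--Rees number at each step. We obtain them all at once, by passing through a resolution of the common quotient $R/(I+\m^N)$. The tool is Levin's theorem \cite{L1,L2} that $\m^{n+1}M\subseteq\m^nM$ induces zero on $\Tor^R(k,-)$ for large $n$, in the effective form due to \c{S}ega \cite{S}. The equality of Betti numbers alone is a short consequence of their work; to compare differentials we use it at the level of complexes.

A related problem of Eisenbud and Huneke \cite{EH}, solved by Aberbach, Hosry and Striuli \cite{AHS}, asks for one Artin--Rees \emph{containment} valid for all syzygies of a module. For the maximal ideal we give a short proof with an explicit constant (Proposition \ref{uniform}). In contrast, the Artin--Rees \emph{numbers} of the syzygies, which enter Duarte's bound and were bounded in several cases by Puthenpurakal \cite{P}, can be unbounded even over a complete intersection (Example \ref{unbounded}).

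Section \ref{prelim} collects the facts we need on regularity and on approximations of complexes. The theorems on resolutions are proved in Section \ref{resolutions}. Section \ref{applications} contains the examples and two situations in which the Hilbert polynomial is automatically preserved.

\section{Preliminaries}\label{prelim}

Throughout, $(R,\m)$ is a Noetherian local ring with arbitrary residue field $k$, the ideal $\fa$ is proper, and $M,M'$ are nonzero finitely generated $R$-modules. We put $\fa^n=R$ for $n\le0$. The minimal free resolution of $M$ is denoted by $(F,d)$. Its Betti and Bass numbers are $\beta_i^R(M)=\dim_k\Tor_i^R(k,M)$ and $\mu^i_R(M)=\dim_k\Ext^i_R(k,M)$.

The Hilbert function and the Hilbert polynomial $\HP_M$ of $M$ are those of $\gr_\m(M)=\bigoplus_{n\ge0}\m^nM/\m^{n+1}M$. This is a graded module over the polynomial ring $S=\operatorname{Sym}_k(\m/\m^2)$, and we write
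\[
\rho(M)=\max\{j-i:\Tor_i^S(k,\gr_\m(M))_j\ne0\}
\]
for its regularity. For a submodule $U\subseteq F_i$, the \emph{initial module} $\ini_\fa(U)$ is the kernel of $\gr_\fa(F_i)\to\gr_\fa(F_i/U)$. Its component of degree $n$ consists of the classes of the elements of $U\cap\fa^nF_i$. We abbreviate $\ini_\m(U)$ to $U^*$. The \emph{Artin--Rees number} $\AR(\m,U\subseteq F_i)$ is the least $s$ with $\m^nF_i\cap U=\m^{n-s}(\m^sF_i\cap U)$ for all $n\ge s$.

\begin{definition}
For $N\ge1$ we write $M\equiv M'\bmod\fa^N$ if $M/\fa^NM\cong M'/\fa^NM'$ as $R$-modules.
\end{definition}

For $M=R/I$ and $M'=R/J$ this says that $I+\fa^N=J+\fa^N$. In general, the surjection $F_0\to M/\fa^NM\cong M'/\fa^NM'$ lifts to a map $F_0\to M'$, which is onto by Nakayama's lemma. Hence we may write
\begin{equation}\label{pres}
M=F_0/U,\qquad M'=F_0/U',\qquad U+\fa^NF_0=U'+\fa^NF_0.
\end{equation}
The next statement is a variant of \cite[Propositions 3.1 and 3.2]{D}.

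\begin{proposition}\label{hilbert}
Let $N\ge\rho(M)+2$ and $M\equiv M'\bmod\m^N$. Then $U^*\subseteq U'^*$, and $U'^*/U^*$ is either zero or of positive dimension. Thus, if $\HP_M=\HP_{M'}$, then $\gr_\m(M)\cong\gr_\m(M')$ and $\rho(M)=\rho(M')$.
\end{proposition}

\begin{proof}
The relations of $\gr_\m(M)$ over $S$ are generated in degrees at most $\rho(M)+1<N$, and they map onto $U^*$. By \eqref{pres}, $U^*$ and $U'^*$ agree in degrees less than $N$. So $U^*\subseteq U'^*$, and $U'^*/U^*$ is a submodule of $\gr_\m(M)$ that lives in degrees at least $N$. If it were nonzero of finite length, $\gr_\m(M)$ would have a nonzero socle element of some degree $j\ge N$. This would give $\Tor_e^S(k,\gr_\m(M))_{e+j}\ne0$ for $e=\dim S$, contradicting $j>\rho(M)$.
\end{proof}

The following theorem is due to Levin \cite{L1,L2} for $n\gg0$, and the bound by the regularity is \c{S}ega's \cite{S}. We include a proof because the exact range of $n$ matters here.

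\begin{theorem}\label{levin}
For $n\ge\rho(M)$, the inclusion $\m^{n+1}M\subseteq\m^nM$ induces the zero map on $\Tor^R_i(k,-)$ and on $\Ext_R^i(k,-)$ for every $i$.
\end{theorem}

\begin{proof}
Let $K$ be the Koszul complex on a minimal generating set of $\m$. We first check that
\begin{equation}\label{koszul}
\text{every cycle of }K\otimes\m^{n+1}M\text{ lies in }\partial(K\otimes\m^nM).
\end{equation}
A cycle $z\in K_i\otimes\m^jM$ with $j>n$ defines a class in $\Tor_i^S(k,\gr_\m(M))_{i+j}=0$. So $z$ is the sum of an element of $\partial(K\otimes\m^{j-1}M)$ and a cycle of $K\otimes\m^{j+1}M$. Iteration and Krull's intersection theorem give \eqref{koszul}.

Let $X$ be Tate's resolution of $k$, obtained from $K$ by adjoining exterior and divided power variables of degrees at least $2$. It is minimal by the theorem of Gulliksen and Schoeller \cite[Theorem 6.3.5]{A}. Let $X^p$ be the $K$-span of the monomials of degree at most $p$ in these variables. Then $X^p$ is a subcomplex and a graded direct summand of $X$, we have $X^{-1}=0$ and $X_i\subseteq X^i$, and $X^p/X^{p-1}$ is a finite direct sum of shifts of $K$.

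Let $z$ be a cycle of $X^p\otimes\m^{n+1}M$. By \eqref{koszul} there is $y\in X^p\otimes\m^nM$ with $z-\partial y\in X^{p-1}\otimes\m^nM$. Minimality of $X$ shows that in fact $z-\partial y\in X^{p-1}\otimes\m^{n+1}M$. By induction on $p$, the cycle $z$ is a boundary in $X\otimes\m^nM$.

Dually, let $f:X_i\to\m^{n+1}M$ be a cocycle that vanishes on $X^{p-1}$. By \eqref{koszul} and the self-duality of $K$, there is $g:X_{i-1}\to\m^nM$ such that $f-g\partial$ vanishes on $X^p$. By minimality, $f-g\partial$ still has values in $\m^{n+1}M$. Doing this for $p=0,\dots,i$ shows that every cocycle with values in $\m^{n+1}M$ is a coboundary in $\Hom_R(X,\m^nM)$.
\end{proof}

We fix some notation for later use. Let $G^n$ be the minimal free resolution of $\m^nM$, so that $G^0=F$, and let $\varphi_n:G^{n+1}\to G^n$ lift the inclusion. Theorem \ref{levin} says that
\begin{equation}\label{phi}
\varphi_n(G^{n+1})\subseteq\m G^n\qquad\text{for }n\ge\rho(M).
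\end{equation}

\subsection{Approximations of complexes}
We call $c\ge0$ an \emph{$\fa$-adic Artin--Rees constant} for $d_i$ if
\[
\fa^nF_{i-1}\cap\im d_i\subseteq\fa^{n-c}\im d_i\qquad\text{for all }n\in\mathbb Z.
\]
This containment is weaker than the equality defining the Artin--Rees number. It suffices to control initial modules, by an argument of Conrad and de Jong \cite[\S3]{CdJ} which we recall; see also \cite{E}.

\begin{proposition}\label{approx}
Let $c$ be an $\fa$-adic Artin--Rees constant for $d_i$ and $d_{i+1}$. Let $d'_j=d_j+\delta_j$ with $\delta_j:F_j\to\fa^{c+1}F_{j-1}$ for $j=i,i+1$. If $d_i'd_{i+1}'=0$, then $\ini_\fa(\im d_i)=\ini_\fa(\im d_i')$.
\end{proposition}

\begin{proof}
For $x\in\fa^{n-c}F_i$ we have $d_ix\equiv d_i'x\bmod\fa^{n+1}F_{i-1}$. It is therefore enough to show that $c$ is also an Artin--Rees constant for $d_i'$. Suppose that $d_i'x\in\fa^nF_{i-1}$ and $x\in\fa^jF_i$ with $0\le j<n-c$. Then $d_ix\in\fa^{j+c+1}F_{i-1}$, so $d_ix=d_ix_1$ with $x_1\in\fa^{j+1}F_i$. The cycle $x-x_1$ lies in $\fa^jF_i$, so it equals $d_{i+1}w$ with $w\in\fa^{j-c}F_{i+1}$. Now
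\[
x-d'_{i+1}w=x_1-\delta_{i+1}w\in\fa^{j+1}F_i
\]
has the same image under $d_i'$ as $x$. We repeat until $j=n-c$.
\end{proof}

\section{Free resolutions under small perturbations}\label{resolutions}

Our first proposition compares two resolutions in all homological degrees simultaneously.

\begin{proposition}\label{compare}
Let $r=\rho(M)$, let $L\subseteq\m^{r+1}M$ be a submodule with a free resolution $G$, and let $\fb\subseteq\m$ be an ideal. Assume that
\begin{enumerate}[(i)]
\item the inclusion $L\subseteq\m^{r+1}M$ lifts to a chain map $\chi:G\to G^{r+1}$ with image in $\fb G^{r+1}$;
\item $\rho(M')\le r$, and some homomorphism $M'\to M/L$ induces an isomorphism $M'/\m^{r+1}M'\cong M/\m^{r+1}M$.
\end{enumerate}
Let $(F',d')$ be the minimal free resolution of $M'$. Then there are maps $\gamma_i:F_i'\to F_i$, for $i\ge0$, such that each $\gamma_i\otimes k$ is injective and $\gamma d'\equiv d\gamma\bmod\m\fb$.
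\end{proposition}

\begin{proof}
Put $\sigma=\varphi_0\cdots\varphi_r:G^{r+1}\to F$. Its image lies in $\m F$ by \eqref{phi}, so its mapping cone $D$ is the minimal free resolution of $M/\m^{r+1}M$. The cone $C$ of $\sigma\chi$ is a free resolution of $M/L$. Explicitly,
\[
C_i=F_i\oplus G_{i-1},\qquad\partial(f,g)=(df+\sigma\chi g,\,-\partial g).
\]
Since $\sigma\chi(G)\subseteq\m\fb F$, the projection $\pi:C\to F$ commutes with the differentials modulo $\m\fb$. Lift $M'\to M/L$ to a chain map $\lambda:F'\to C$ and set $\gamma=\pi\lambda$. Then $\gamma d'\equiv d\gamma\bmod\m\fb$.

The chain map $\tau:C\to D$ given by $\tau(f,g)=(f,\chi g)$ lifts the surjection $M/L\to M/\m^{r+1}M$. As $F'$ and $D$ are minimal, (ii) identifies $\tau\lambda\otimes k$ with the natural map
\[
\Tor^R(k,M')\longrightarrow\Tor^R(k,M'/\m^{r+1}M').
\]
This map is injective, because $\Tor^R(k,\m^{r+1}M')\to\Tor^R(k,M')$ is zero by Theorem \ref{levin}. On the other hand $\chi\otimes k=0$, so $\tau\lambda\otimes k=(\gamma\otimes k,0)$. Hence $\gamma\otimes k$ is injective.
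\end{proof}

We can now prove the central theorem.

\begin{theorem}\label{main}
Let $r=\rho(M)$ and $N\ge r+2$. If $M\equiv M'\bmod\m^N$ and $\HP_M=\HP_{M'}$, then there are maps $\delta_i:F_i\to\m^{N-r}F_{i-1}$, for all $i\ge1$, such that
\[
\cdots\longrightarrow F_3\xrightarrow{\,d_3+\delta_3\,}F_2\xrightarrow{\,d_2+\delta_2\,}F_1\xrightarrow{\,d_1+\delta_1\,}F_0
\]
is a minimal free resolution of $M'$.
\end{theorem}

\begin{proof}
Proposition \ref{hilbert} gives $\rho(M')=r$. We apply Proposition \ref{compare} with
\[
L=\m^NM,\qquad\chi=\varphi_{r+1}\cdots\varphi_{N-1},\qquad\fb=\m^{N-r-1}\subseteq\m.
\]
Condition (i) holds by \eqref{phi}, and (ii) holds for the map $M'\to M'/\m^NM'\cong M/L$. The injectivity of $\gamma_i\otimes k$ gives $\beta_i^R(M')\le\beta^R_i(M)$. Since $\rho(M')=r$, we may exchange $M$ and $M'$, so equality holds. Every $\gamma_i$ is therefore an isomorphism, and we take $\delta_i=\gamma_{i-1}d_i'\gamma_i^{-1}-d_i$.
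\end{proof}

\begin{corollary}\label{numbers}
Under the hypotheses of Theorem \ref{main}, for every $i\ge0$ we have
\begin{enumerate}[(i)]
\item $\beta_i^R(M)=\beta_i^R(M')$ and $\mu^i_R(M)=\mu^i_R(M')$;
\item $\Tor_i^R(M,Y)\cong\Tor_i^R(M',Y)$ and $\Ext^i_R(M,Y)\cong\Ext^i_R(M',Y)$ for every $R$-module $Y$ with $\m^{N-r}Y=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only the Bass numbers need an argument. For $n\ge r+1$, Theorem \ref{levin} yields exact sequences
\[
0\to\Ext^i_R(k,M)\to\Ext^i_R(k,M/\m^nM)\to\Ext_R^{i+1}(k,\m^nM)\to0.
\]
The natural map from the sequence for $n=r+2$ to that for $n=r+1$ is the identity on the left and, by the same theorem, zero on the right. So $\Ext^i_R(k,M)$ is isomorphic to the image of
\[
\Ext^i_R(k,M/\m^{r+2}M)\to\Ext^i_R(k,M/\m^{r+1}M),
\]
which depends only on $M/\m^{r+2}M$. The same description applies to $M'$.
\end{proof}

To treat the initial modules of the syzygies we need a single Artin--Rees constant for all the $d_i$. Its existence is known from \cite{AHS}; the point of the next result is its value.

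\begin{proposition}\label{uniform}
The integer $c(M)=\rho(M)+\max\{1,\rho(R)\}$ is an $\m$-adic Artin--Rees constant for $d_i$ for every $i\ge1$.
\end{proposition}

\begin{proof}
Put $r=\rho(M)$, $q=\max\{1,\rho(R)\}$ and $c=r+q$. Fix $i\ge1$. For $a,b\ge0$ let $T(a,b)=\Tor_i^R(R/\m^a,\m^bM)$. The natural maps
\[
\alpha:T(a+1,b)\to T(a,b),\qquad\eta:T(a,b+1)\to T(a,b)
\]
commute with each other and have two properties.

(A) \emph{If $a\ge q$, then $\alpha\,T(a+1,b)\subseteq\eta\,T(a,b+1)$.} Indeed, Theorem \ref{levin} for the module $R$ shows that $\Tor_i^R(R/\m^{a+1},V)\to\Tor_i^R(R/\m^a,V)$ is zero for $V=k$, and hence for $V=\m^bM/\m^{b+1}M$. So the image of $\alpha$ lies in the kernel of $T(a,b)\to\Tor^R_i(R/\m^a,V)$, which is the image of $\eta$.

(B) \emph{If $b\ge r$, then $\ker\alpha\subseteq\ker\eta$ on $T(a+1,b+1)$.} Indeed, by \eqref{phi} the chain map $G^{b+1}/\m^{a+1}G^{b+1}\to G^b/\m^{a+1}G^b$ factors through $G^{b+1}/\m^aG^{b+1}$.

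\smallskip
\emph{Claim:} $\alpha^q$ vanishes on $T(n,b)$ for all $n\ge q$ and $b\ge r$.

We use induction on $n$. For $n=q$ the target is $T(0,b)=0$. Let $n>q$ and $z\in T(n,b)$. By (A) we have $\alpha z=\eta w$ with $w\in T(n-1,b+1)$. By induction, $\alpha$ kills $\alpha^{q-1}w\in T(n-q,b+1)$. By (B) so does $\eta$. Thus $\alpha^qz=\eta\alpha^{q-1}w=0$, proving the claim.

\smallskip
Now let $n\ge c$ and $z\in T(n,0)$. Applying (A) $r$ times gives $\alpha^rz=\eta^rw$ with $w\in T(n-r,r)$. By the claim, $\alpha^cz=\eta^r\alpha^qw=0$. In other words, $H_i(F/\m^nF)\to H_i(F/\m^{n-c}F)$ is zero. So if $x\in F_i$ and $d_ix\in\m^nF_{i-1}$, then $x\in\im d_{i+1}+\m^{n-c}F_i$, and $d_ix\in\m^{n-c}\im d_i$. For $n<c$ there is nothing to prove.
\end{proof}

\begin{theorem}\label{initial}
In Theorem \ref{main}, assume that $N>2\rho(M)+\max\{1,\rho(R)\}$. Then
\[
(\im d_i)^*=(\im(d_i+\delta_i))^*\qquad\text{for every }i\ge1.
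\]
In particular, corresponding syzygy modules of $M$ and $M'$ have isomorphic associated graded modules.
\end{theorem}

\begin{proof}
We have $N-r\ge c(M)+1$, so Propositions \ref{uniform} and \ref{approx} apply for every $i$. The $(i-1)$-st syzygy modules are $\coker d_i$ and $\coker(d_i+\delta_i)$.
\end{proof}

We turn to perturbations by powers of an arbitrary proper ideal $\fa$. The following replaces \eqref{phi}. A version without the linear bound, stating that $\fa^nW\to W$ factors through $\fa\otimes^{\mathbf L}_RW$ for some $n$, appears in \cite{Stacks}.

\begin{proposition}\label{rees}
Let $W$ be a finitely generated $R$-module with minimal free resolution $H$. There is $b\ge0$ such that, for all $n\ge b$, the inclusion $\fa^nW\subseteq W$ lifts to a chain map from a free resolution of $\fa^nW$ to $H$ with image in $\fa^{n-b}H$.
\end{proposition}

\begin{proof}
Write $\fa=(f_1,\dots,f_e)$. The Rees module $\cW=\bigoplus_{n\ge0}\fa^nW$ is a finitely generated graded module over $A=R[Z_1,\dots,Z_e]$, where $Z_j$ has degree one and acts through $f_j$. Let $P$ be its minimal graded free resolution over $A$.

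The homology of $P/(Z)P$ is the Koszul homology of $Z_1,\dots,Z_e$ on $\cW$. This is a finitely generated $R$-module, so it vanishes in internal degrees greater than some $b\ge0$. In each such degree, $P/(Z)P$ is an exact minimal complex of finitely generated free $R$-modules which is zero in negative homological degrees. It is therefore zero. Thus every $P_i$ is generated in degrees at most $b$.

Regard $W$ and the $H_i$ as $A$-modules through $Z_j\mapsto f_j$. The summation map $\cW\to W$ is $A$-linear, so it lifts to an $A$-linear chain map $P\to H$. The part of $P$ of internal degree $n$ is an $R$-free resolution of $\fa^nW$. It lies in $(Z)^{n-b}P$, and hence is mapped into $\fa^{n-b}H$.
\end{proof}

\begin{theorem}\label{adic}
There are integers $N_1>b\ge0$, depending only on $M$ and $\fa$, such that for $N\ge N_1$ and $M'\equiv M\bmod\fa^N$ the following are equivalent:
\begin{enumerate}[(i)]
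\item $\HP_M=\HP_{M'}$;
\item $M'$ has a minimal free resolution $(F,d+\delta)$ with $\delta(F)\subseteq\fa^{N-b}F$;
\item $\gr_\fa(M)\cong\gr_\fa(M')$ as graded $R$-modules.
\end{enumerate}
In (ii) one has $\ini_\fa(\im d_i)=\ini_\fa(\im(d_i+\delta_i))$ for every $i\ge1$.
\end{theorem}

\begin{proof}
Let $r=\rho(M)$, let $b_0$ be the integer of Proposition \ref{rees} for $W=\m^{r+1}M$, and put $b=b_0+r+1$. By \cite[Corollary 4.9]{AHS}, there is an integer $a$ which is an $\fa$-adic Artin--Rees constant for all the $d_i$. Set $N_1=a+b+c(M)+1$.

(i)$\Rightarrow$(ii). We have $\fa^NM\subseteq\fa^{N-r-1}W$. Composing a lift of this inclusion with the map of Proposition \ref{rees}, we see that condition (i) of Proposition \ref{compare} holds for $L=\fa^NM$ and $\fb=\fa^{N-b}$. Since $M\equiv M'\bmod\m^N$, Proposition \ref{hilbert} gives $\rho(M')=r$, so its condition (ii) holds too. The Betti numbers of $M$ and $M'$ agree by Theorem \ref{main}. Hence $\gamma$ is an isomorphism in each degree, and we take $\delta=\gamma d'\gamma^{-1}-d$.

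(ii)$\Rightarrow$(iii). As $N-b>a$, Proposition \ref{approx} gives the last assertion of the theorem. Its case $i=1$ implies (iii).

(iii)$\Rightarrow$(i). We lift the first syzygies as in the proof of \cite[Theorem 3.6]{D}. In the notation of \eqref{pres}, choose $\delta_1:F_1\to\fa^NF_0$ such that $d_1'=d_1+\delta_1$ has image in $U'$. Each element of $U\cap\fa^nF_0$ has the form $d_1x$ with $x\in\fa^{n-a}F_1$, and $d_1x\equiv d_1'x\bmod\fa^{n+1}F_0$. Thus $\ini_\fa(U)\subseteq\ini_\fa(U')$. A surjection between isomorphic finitely generated modules is injective, so (iii) forces equality in each degree. It follows that
\[
U'\cap\fa^nF_0\subseteq d_1'(\fa^{n-a}F_1)+(U'\cap\fa^{n+1}F_0)\qquad\text{for all }n\ge0.
\]
Iteration and Krull's intersection theorem give $U'\cap\fa^nF_0\subseteq d_1'(\fa^{n-a}F_1)$. For $n=0$ this shows that $\im d_1'=U'$. For $n=N$ it shows that the image of $d_1'd_2=\delta_1d_2$ lies in $d_1'(\fa^{N-a}F_1)$. So there is $\delta_2:F_2\to\fa^{N-a}F_1$ with $d_1'(d_2+\delta_2)=0$. Since $N-a>c(M)$, Proposition \ref{approx} applies with the ideal $\m$ and gives $U^*=U'^*$.
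\end{proof}

\section{Applications and examples}\label{applications}

The first two examples show that the bounds of Theorem \ref{main} are optimal as functions of $r$. In both of them $R=k[[x,y,z]]$ and $r\ge1$.

\begin{example}
Let $I=z^{r-1}(x^2,xy,y^2)$ and $J=z^{r-1}(x^2,xy,xz,y^3)$. The quotients of $R$ by the two ideals in parentheses both have Hilbert function $1,3,3,3,\dots$, so $R/I$ and $R/J$ have the same Hilbert function. The ideal $I^*$ is generated in degree $r+1$ and has a linear resolution, so $\rho(R/I)=r$. Both ideals lie in $\m^{r+1}$, whence $I\equiv J\bmod\m^{r+1}$. However, $\beta_1^R(R/I)=3$ and $\beta_1^R(R/J)=4$.
\end{example}

\begin{example}
Let $N\ge r+2$, $I=z^r(x,y)$ and $J=z^r(x+z^{N-r},y)$. Then $\rho(R/I)=r$ and $I\equiv J\bmod\m^N$. The Hilbert functions agree, since an automorphism of $R$ carries $I$ to $J$. In any minimal free resolutions of $R/I$ and $R/J$, the entries of the second differentials generate $(x,y)$ and $(x+z^{N-r},y)$ respectively. These ideals are not congruent modulo $\m^{N-r+1}$.
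\end{example}

Put $s_i(M)=\AR(\m,\im d_{i+1}\subseteq F_i)$. Duarte's theorem requires $N$ to exceed $\max\{s_0,\dots,s_p\}+s_0+\dots+s_{p-1}$. For small $p$ this may be less than our bound. As $p$ grows, however, even the maximum can tend to infinity. In the language of \cite{P}, the next module is not strongly syzygetically Artin--Rees with respect to $\m$.

\begin{example}\label{unbounded}
Let $R=k[[x,y,v,w]]/(v^3,w^3)$. The minimal free resolution $(E,\partial)$ of $R/(v,w)=k[[x,y]]$ has basis elements $e_{p,q}$ of degree $p+q$, for $p,q\ge0$, and
\[
\partial e_{p,q}=v^{\epsilon(p)}e_{p-1,q}+(-1)^pw^{\epsilon(q)}e_{p,q-1}.
\]
Here $\epsilon$ is $1$ on odd and $2$ on even integers, and symbols with a negative index are zero. The map $\theta(e_{p,q})=xe_{p-2,q}+ye_{p,q-2}$ commutes with $\partial$. Its cone
\[
C_i=E_i\oplus E_{i-1},\qquad D(f,g)=(\partial f,\theta f-\partial g),
\]
is minimal, and $H_i(C)=0$ for $i\ge2$. So the modules $F_i=C_{i+1}$, $i\ge0$, form the minimal free resolution of $M=\coker D_2$. We claim that
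\[
s_{2n-2}(M)\ge n+2\qquad\text{for all }n\ge1.
\]
Let $f=\sum_{l=0}^n(-1)^lx^{n-l}y^le_{2l,2n-2l}$. Then $\theta f=0$ and $D(f,0)\in\m^{n+2}C_{2n-1}$. If the claim fails, then
\[
D(f,0)=\sum_jc_jD(f_j,g_j)\quad\text{with }c_j\in\m\text{ and }D(f_j,g_j)\in\m^{n+1}C_{2n-1}.
\]
The element $f-\sum c_jf_j$ is a cycle of positive degree in $E$, so it lies in $(v,w)E$. Reduce modulo $(v,w)$, and let $h_j$ be the component of $f_j$ in the $k[[x,y]]$-span $V$ of the $e_{2l,2n-2l}$. Then $f=\sum c_jh_j$ in $V$. As $\partial$ is now zero and $\theta$ preserves the parity of the indices, the coefficients of $\theta h_j$ lie in $(x,y)^{n+1}$. Thus $\theta$ kills the homogeneous components of $h_j$ of degree less than $n$ in $x,y$. But $\sum a_le_{2l,2n-2l}$ is killed by $\theta$ exactly when $xa_{l+1}+ya_l=0$ for $0\le l<n$, that is, when it is a multiple of $f$. Those components therefore vanish. So $h_j\in(x,y)^nV$ and $f\in(x,y)^{n+1}V$, which is false.

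The same behavior occurs for ideals. Identify $F_0=R^3$ with the linear forms of $R[z_1,z_2,z_3]$, and let $I$ be the ideal generated by $\im d_1$ and $(z_1,z_2,z_3)^2$. The minimal graded free resolution of $I$ is zero in degree $0$, and in degree $1$ it is the minimal $R$-free resolution of $\im d_1$. Let $R'$ be the localization at $(\m,z_1,z_2,z_3)$, which is a complete intersection. Taking components of degree $1$ in the Artin--Rees equalities gives $s_i(R'/IR')\ge s_i(M)$ for $i\ge1$.
\end{example}

We pass to situations in which the hypothesis on Hilbert polynomials holds automatically. A sequence $f_1,\dots,f_t\in\m$ is \emph{$\fa$-filter-regular} if each module $((f_1,\dots,f_{i-1}):f_i)/(f_1,\dots,f_{i-1})$ is killed by a power of $\fa$.

\begin{corollary}\label{filter}
Let $f_1,\dots,f_t$ be $\fa$-filter-regular, and let $(F,d)$ be the minimal free resolution of $R/(f_1,\dots,f_t)$. There is $b$ such that, for $N\gg0$ and all $\epsilon_1,\dots,\epsilon_t\in\fa^N$, the module $R/(f_1+\epsilon_1,\dots,f_t+\epsilon_t)$ has a minimal free resolution $(F,d+\delta)$ with $\delta(F)\subseteq\fa^{N-b}F$.
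\end{corollary}

\begin{proof}
By \cite[Theorem 3.5]{QT}, for $N\gg0$ the two ideals have the same initial ideal in $\gr_\fa(R)$. So condition (iii) of Theorem \ref{adic} holds.
\end{proof}

The question in \cite{T} is posed for sequences that are $\fa$-filter-regular on a module. The same proof covers that case, using the module version of the result of \cite{QT}, which is obtained along the induction in the proof of \cite[Theorem 3.7]{T}.

Our last theorem restricts the way in which the Hilbert polynomial can change under a small perturbation.

\begin{theorem}\label{jump}
There is $N$, depending only on $M$, with the following property. If $M'\equiv M\bmod\m^N$ and $\HP_M\ne\HP_{M'}$, then
\[
\deg(\HP_M-\HP_{M'})=\dim(\widehat R/\fp)-1
\]
for some non-maximal prime $\fp\in\Ass_{\widehat R}(\widehat M)$.
\end{theorem}

\begin{proof}
We may assume that $R$ is complete. Let $\cR=R[\m t,u]$, where $u=t^{-1}$, and let $\cM=\bigoplus_{n\in\mathbb Z}\m^nMt^n$. Define $\cM'$ in the same way. The element $u$ is regular on both modules, and $\cM/u\cM=\gr_\m(M)$. Consider the finitely many local cohomology modules $H^1_{\fP\cR_\fP}(\cM_\fP)$ with $\fP\in\Ass_\cR(\gr_\m(M))$. Choose $j\ge1$ greater than the length of each of them that has finite length. Put $c=c(M)$ and $N=c+j$, so that $N\ge\rho(M)+2$.

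Let $M'\equiv M\bmod\m^N$. By \eqref{pres} and Proposition \ref{uniform}, for all $n\in\mathbb Z$ we have
\[
U\cap\m^nF_0\subseteq\m^{n-c}U\subseteq U'+\m^{n+j}F_0.
\]
So for $1\le l\le j$ the identity of $F_0$ induces a surjection $\cM/u^l\cM\to\cM'/u^l\cM'$. Call its kernel $Q_l$. Since $u$ is regular on $\cM$ and $\cM'$, the snake lemma gives exact sequences
\begin{equation}\label{kernels}
0\to Q_{l-1}\xrightarrow{\,u\,}Q_l\to Q_1\to0\qquad(2\le l\le j).
\end{equation}
The module $Q_1=U'^*/U^*$ has Hilbert polynomial $\HP_M-\HP_{M'}$. Assume this is nonzero, and choose a minimal prime $\fP$ of $Q_1$ with $\dim(\cR/\fP)=\dim Q_1>0$. Then $\fP$ is homogeneous, contains $u$, and is associated to $\gr_\m(M)$.

By \eqref{kernels}, the length of $(Q_j)_\fP$ is finite and at least $j$. Moreover,
\[
(Q_j)_\fP\subseteq H^0_{\fP\cR_\fP}(\cM_\fP/u^j\cM_\fP)\hookrightarrow H^1_{\fP\cR_\fP}(\cM_\fP).
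\]
By the choice of $j$, the last module does not have finite length. Write $\cR_\fP$ as a quotient of a regular local ring $B$ of dimension $h$. By local duality, $\Ext_B^{h-1}(\cM_\fP,B)$ is supported at a non-maximal prime. Such a prime has height $h-1$, and it is associated to $\cM_\fP$ by the Auslander--Buchsbaum formula. So there is $\fq\in\Ass_\cR(\cM)$ with $\fq\subset\fP$ and $\operatorname{ht}(\fP/\fq)=1$.

Since $u\notin\fq$ and $\cM_u=M[t,u]$, we have $\fq=\fp R[t,u]\cap\cR$ for some $\fp\in\Ass_R(M)$. Thus $\cR/\fq$ is the extended Rees algebra of the maximal ideal of $R/\fp$. It is a catenary domain, as $R$ is complete, and its homogeneous maximal ideal has height $\dim(R/\fp)+1$. We conclude that $\dim Q_1=\dim(\cR/\fP)=\dim(R/\fp)$.
\end{proof}

\begin{corollary}\label{unmixed}
Suppose that $\dim(\widehat R/\fp)=\dim M$ for every non-maximal $\fp\in\Ass(\widehat M)$. For $N\gg0$, if $M'\equiv M\bmod\m^N$ has the same dimension and multiplicity as $M$, then $M$ and $M'$ have the same Hilbert function, and all conclusions of Theorem \ref{main}, Corollary \ref{numbers} and Theorem \ref{initial} hold.
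\end{corollary}

\begin{proof}
The polynomial $\HP_M-\HP_{M'}$ is zero or has degree less than $\dim M-1$. Theorem \ref{jump} excludes the second case. Now apply Proposition \ref{hilbert} and the results of Section \ref{resolutions}.
\end{proof}

\begin{remark}
The corollary applies to $M=R/I$ whenever $R/I$ is a complete domain or a generalized Cohen--Macaulay ring. Its hypothesis on associated primes cannot be omitted. In $k[[x,y,z]]$, the ideals $(x^2,xy)$ and $(x^2,xy,xz^N)$ are congruent modulo $\m^N$, and both quotients have dimension $2$ and multiplicity $1$. Yet the first ideal needs two generators and the second needs three.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHS} I.~M. Aberbach, A.~Hosry and J.~Striuli, \emph{Uniform Artin--Rees bounds for syzygies}, Adv. Math. \textbf{285} (2015), 478--496.

\bibitem{A} L.~L. Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. \textbf{166}, Birkh\"auser, 1998, 1--118.

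\bibitem{CdJ} B.~Conrad and A.~J. de Jong, \emph{Approximation of versal deformations}, J. Algebra \textbf{255} (2002), 489--515.

\bibitem{D} L.~Duarte, \emph{Betti numbers under small perturbations}, J. Algebra \textbf{594} (2022), 138--153; arXiv:2104.05486.

\bibitem{E} D.~Eisenbud, \emph{Adic approximation of complexes, and multiplicities}, Nagoya Math. J. \textbf{54} (1974), 61--67.

\bibitem{EH} D.~Eisenbud and C.~Huneke, \emph{A finiteness property of infinite resolutions}, J. Pure Appl. Algebra \textbf{201} (2005), 284--294.

\bibitem{L1} G.~Levin, \emph{Local rings and Golod homomorphisms}, J. Algebra \textbf{37} (1975), 266--289.

\bibitem{L2} G.~Levin, \emph{Poincar\'e series of modules over local rings}, Proc. Amer. Math. Soc. \textbf{72} (1978), 6--10.

\bibitem{MQS} L.~Ma, P.~H. Quy and I.~Smirnov, \emph{Filter regular sequence under small perturbations}, Math. Ann. \textbf{378} (2020), 243--254.

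\bibitem{P} T.~J. Puthenpurakal, \emph{Ext functors, support varieties and Hilbert polynomials over complete intersection rings}, arXiv:2502.16494.

\bibitem{QT} P.~H. Quy and N.~V. Trung, \emph{When does a perturbation of the equations preserve the normal cone}, Trans. Amer. Math. Soc. \textbf{376} (2023), 4957--4978.

\bibitem{S} L.~M. \c{S}ega, \emph{Homological properties of powers of the maximal ideal of a local ring}, J. Algebra \textbf{241} (2001), 827--858.

\bibitem{ST} V.~Srinivas and V.~Trivedi, \emph{The invariance of Hilbert functions of quotients under small perturbations}, J. Algebra \textbf{186} (1996), 1--19.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, chapter ``More on Algebra''.

\bibitem{Tan} T.~T.~Q. Tan, \emph{Equivalence of extensions and the perturbation index}, arXiv:2609.26728.

\bibitem{T} V.~D. Trung, \emph{On the stability of Bass and Betti numbers under ideal perturbations in a local ring}, arXiv:2507.22364.

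\end{thebibliography}
\end{document}
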